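\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Perf}{Perf}
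\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Deligne's theorem for rigid 2-rings in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine for which primes Deligne's theorem on fibre functors holds for stable $\infty$-categories over $\F_p$. For $p=2$, we show that every non-zero Schur-finite rigid 2-ring admits an exact symmetric monoidal functor to the perfect modules over an $\E_\infty$-field, and we identify the prime ideals that occur as kernels of such functors. For every odd prime $p$, we construct a non-zero Schur-finite rigid 2-ring over $\F_p$, generated by one invertible object, which has no such functor to the perfect modules over any non-zero $\E_\infty$-ring.
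\end{abstract}

\tableofcontents

\section{Introduction}

\subsection*{Overview}

In characteristic zero, a symmetric tensor category of moderate growth always comes from geometry. By Deligne's theorem \cite{Del}, it admits a fibre functor to super vector spaces. In characteristic $p$ the Verlinde categories violate this, and Benson--Etingof--Ostrik \cite{BEO} proposed to repair the statement by admitting them as targets. This has been carried out for Frobenius exact categories \cite{CEO} and for finite ones \cite{CF,OAI}.

Higher algebra offers a different supply of targets. Let $\cK$ be a rigid 2-ring, that is, a small stably symmetric monoidal $\infty$-category in which every object is dualizable. By a \emph{fibre functor} on $\cK$ we mean an exact symmetric monoidal functor
\[ \cK\longrightarrow \Perf(A) \]
for some non-zero $\E_\infty$-ring $A$. The role of moderate growth is played by Schur-finiteness. An object $X$ is \emph{Schur-finite} if, for some $n$, a non-zero idempotent in the group algebra of $\Sigma_n$ annihilates $X^{\otimes n}$. Perfect modules have this property, so it is natural to ask:

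\begin{question}\label{q:main}
Does every non-zero Schur-finite rigid 2-ring admit a fibre functor? When can $A$ be chosen to be a field?
\end{question}

Over $\mathbb Q$ one can always find a field. This is due to Hyslop \cite{Hys}, building on the Chromatic Nullstellensatz \cite{BSY} and on the work of Barthel--Hyslop--Ramzi \cite{BHR}. Over $\F_p$, Riedel \cite{Rie} treated the case $\cK=\Perf(A)$, where only the second question has content. He showed that every non-zero $\E_\infty$-ring over $\F_2$ maps to a field, and that for odd $p$ there are nilpotent classes which survive every map to a non-zero $\E_\infty$-ring. This left open the possibility that fibre functors exist at all primes, with Dyer--Lashof operations on $A$ absorbing the Verlinde phenomena.

We answer the first part of Question~\ref{q:main} at every prime. For $p=2$ the answer is positive, and we can say exactly which points of the Balmer spectrum have a residue field. Let $(C_2)^r$ act on $X^{\otimes(2r+1)}$ by $r$ disjoint transpositions. Call a prime ideal $\cP\subset\cK$ \emph{Frobenius-stable} if, for all $r$ and all non-zero $X\in\cK/\cP$, this object survives inverting the Euler class of $(C_2)^r$ (Definition~\ref{def:stable}).

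\begin{thmx}[Theorem~\ref{thm:even}]\label{thm:A}
Every non-zero Schur-finite rigid 2-ring $\cK$ over $\F_2$ admits a fibre functor $\cK\to\Perf(T)$ such that $\pi_*T$ is a $1$-periodic graded field. More precisely, a prime ideal of $\cK$ is the kernel of such a functor if and only if it is Frobenius-stable, and every maximal ideal is Frobenius-stable.
\end{thmx}

For $\cK=\Perf(A)$ this gives a new proof that non-zero $\E_\infty$-rings over $\F_2$ map to fields. It also determines which part of the Balmer spectrum these maps see, a question raised in general terms in \cite[Question 1.1]{Rie}. The theorem applies just as well to categories that are not generated by their unit, such as the derived categories of the higher Verlinde categories $\mathrm{Ver}_{2^n}$. We deduce the following.

\begin{corollary}[Section~\ref{ssec:even}]\label{cor:intro}
\leavevmode
\begin{enumerate}
\item A rigid 2-ring over $\F_2$ admits a fibre functor if and only if it has a non-zero Schur-finite Verdier quotient.
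\item Let $\cK\ne0$ be a Schur-finite rigid 2-ring over $\F_2$ in which every non-zero compact commutative algebra of $\Ind(\cK)$ maps to $\one$. Then $\cK\simeq\Perf(T)$ for an $\E_\infty$-field $T$.
\item Let $\cK\neq0$ be a $2$-local rigid 2-ring in which every object is annihilated by a non-zero idempotent of some $\Z_{(2)}[\Sigma_n]$. Then $\cK$ admits a fibre functor to an $\E_\infty$-field.
\end{enumerate}
\end{corollary}

At odd primes the theorem fails, however wild the ring $A$ is allowed to be.

\begin{thmx}[Theorem~\ref{thm:odd}]\label{thm:B}
For every odd prime $p$ there is a non-zero Schur-finite rigid 2-ring over $\F_p$, generated by a single invertible object, which admits no fibre functor at all.
\end{thmx}

Theorem~\ref{thm:A} concerns the existence of points. Its fibre functors do not jointly detect nilpotence, as \cite{Rie} shows already for $\Perf(A)$. For odd $p$ we do not characterize the categories that have a fibre functor.

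\subsection*{Strategy and methods}

Like Deligne, we prove Theorem~\ref{thm:A} by splitting copies of the unit off an object $X$. This is possible over a non-zero commutative algebra exactly when the class $\id_X\in\pi_0(X^\vee\otimes X)$ is not nilpotent in the free algebra $\Sym(X^\vee\oplus X)$. The difficulty is that the symmetric powers are now homotopy orbits, so a power of this class could be killed by a differential. For a general $X$ there is no cell structure from which to compute these differentials, so we exclude them by counting.

We measure the \emph{size} $|X|$ of an object by the set of Schur functors that do not annihilate it. Let $D^mX$ be the part of the extended square $(X\otimes X)_{hC_2}$ lying over $\mathbb{RP}^{m-1}$. The main technical result says that this object is as large as it could be.

\begin{proposition}[Theorem~\ref{thm:smith}]
If $\cK$ is Schur-finite over $\F_2$ and its zero ideal is a Frobenius-stable prime, then $|D^mX|=|X|^2+(m-1)|X|$ for all $X$ and $m$.
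\end{proposition}

The upper bound comes from the second page of the homotopy orbit spectral sequence, taken in an abelian tensor category attached to $\cK$. The lower bound is Smith theory. The group $(C_2)^{m-1}$ acts on $\mathbb{RP}^{m-1}$ with $m$ fixed points. One of them contributes $X\otimes X$, and each of the others contributes a Frobenius twist of $X$. We then pass from $C_2$ to its iterated wreath products, and from these to symmetric groups by a transfer argument.

The use of Frobenius functors and Sylow subgroups is modelled on the abelian theory of Coulembier--Etingof--Ostrik \cite{CEO}. Measuring objects by idempotents goes back to J.~Smith's construction in \cite{HS}. Kuhn--Lloyd \cite{KL} used it to turn vanishing statements into Smith-type inequalities, and Chedalavada--Riedel \cite{CR} used it to count cells.

Theorem~\ref{thm:B} rests on a necessary condition that is independent of Schur-finiteness. Let $E$ be an elementary abelian $p$-group. If $L$ is an invertible module built from $\ell$ cells, then every product $(g_1-1)\cdots(g_\ell-1)$ with $g_j\in E$ annihilates the tensor power $L^{\otimes E}$. We build an invertible object that violates this for every $\ell$, by twisting the unit with an infinite sum of triple products of degree one cohomology classes. The construction uses that such classes square to zero, which is where $p=2$ differs.

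\subsection*{Outline}

Section~\ref{sec:prelim} recalls Schur functors and the Tate-valued Frobenius. In Section~\ref{sec:powers} we introduce sizes, compute the size of extended squares and deduce that certain free algebras have non-nilpotent classes. Section~\ref{sec:fibre} proves Theorems~\ref{thm:A} and~\ref{thm:B}.

\subsection*{Conventions}
\begin{enumerate}
\item Rigid 2-rings, their quotients and their localizations are idempotent complete. Maps between them are exact symmetric monoidal functors. Ideals are thick $\otimes$-ideals.
\item Equalities of morphisms are understood in the homotopy category.
\item An additive symmetric monoidal category is \emph{integral} if it is non-zero and $X\otimes Y=0$ implies $X=0$ or $Y=0$. A rigid 2-ring is \emph{simple} if it has exactly two ideals. A simple 2-ring is integral, and every map from it to a non-zero 2-ring is conservative.
\item $\Sym$ denotes the free $\E_\infty$-algebra in $\Ind(\cK)$. Cohomology has $\F_p$-coefficients.
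\end{enumerate}

\section{Schur functors and the Frobenius}\label{sec:prelim}

The material in this section is standard and, apart from the last definition and lemma, valid at every prime.

\subsection{Types}

\begin{definition}
Let $X$ be an object of an idempotent complete $\F_p$-linear symmetric monoidal category. For an idempotent $\eps\in\F_p[\Sigma_n]$, write $S_\eps(X)$ for the image of $\eps$ on $X^{\otimes n}$. The \emph{type} $[X]$ is the set of primitive idempotents $\eps$, for all $n\ge0$, with $S_\eps(X)\neq0$. We call $X$ \emph{Schur-finite} if $S_\eps(X)=0$ for some $\eps\ne0$. A category is Schur-finite if all its objects are.
\end{definition}

Additive symmetric monoidal functors commute with $S_\eps$. They can therefore only shrink types, and they preserve types if they kill no non-zero object.

\begin{lemma}\label{lem:types}
In an integral category, the types $[X\oplus Y]$ and $[X\otimes Y]$ depend only on $[X]$ and $[Y]$, and they do so monotonically. The type of $\one^{\oplus r}$ contains all primitive idempotents of $\F_p[\Sigma_n]$ for $n\le r$.
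\end{lemma}
\begin{proof}
The field $\F_p$ splits the symmetric groups. Hence every primitive idempotent of $\F_p[\Sigma_a\times\Sigma_b]$ is conjugate to one of the form $\eps'\otimes\eps''$. Restricting $\eps\F_p[\Sigma_n]$ to Young subgroups, or inducing it along the diagonal, expresses $S_\eps(X\oplus Y)$ and $S_\eps(X\otimes Y)$ as sums of objects $S_{\eps'}(X)\otimes S_{\eps''}(Y)$. The pairs $(\eps',\eps'')$ that occur depend only on $\eps$. For the last claim, note that $(\F_p^r)^{\otimes n}$ has the regular representation as a summand.
\end{proof}

\begin{lemma}\label{lem:schur}
Let $\cK\to\cK'$ be a map of rigid 2-rings over $\F_p$ whose image generates $\cK'$ as a thick subcategory. If $\cK$ is Schur-finite, then so is $\cK'$. Moreover, $\Perf(A)$ is Schur-finite for every $\E_\infty$-ring $A$ over $\F_p$.
\end{lemma}
\begin{proof}
If $X$ has a finite filtration, then so does $S_\eps(X)$, with associated graded $S_\eps(\gr X)$. Every object of $\cK'$ is a retract of such an $X$ with $\gr X$ in the image of $\cK$. This proves the first claim and reduces the second to $A=\F_p$.

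The partition $((p-1)r,\dots,2(p-1),p-1)$ of $n=(p-1)r(r+1)/2$ is a $p$-core, so its Specht module is simple and projective. By the hook length formula it has dimension at least $n!/(pr)^n$. Given $d$, this exceeds $d^n$ for large $r$. The corresponding idempotent then annihilates $V^{\otimes n}$ for every $V\in\Perf(\F_p)$ of total dimension $d$.
\end{proof}

\subsection{The Tate-valued Frobenius}

\begin{construction}\label{cons:tate}
Let $E\ne0$ be a finite elementary abelian $p$-group. Its \emph{Euler class} $e\in H^*(E)$ is the product of the Bocksteins of all non-zero classes in $H^1(E)$. For a rigid 2-ring $\cK$ over $\F_p$ we put
\[ \cK^{\tau E}=\Fun(BE,\cK)[e^{-1}]. \]
Since $e$ restricts to zero on proper subgroups, objects induced from proper subgroups vanish in $\cK^{\tau E}$.

If $R=\End_\cK(\one)$, then the unit of $\Fun(BE,\cK)$ has endomorphism ring $R^{hE}$, and
\[ \pi_iR^{hE}=\prod_{n\ge0}H^n(E)\otimes\pi_{i+n}R . \]
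We refer to the components of an element with respect to a basis of $H^*(E)$ as its \emph{coefficients}. As $e$ is not a zero divisor in $H^*(E)$, it acts injectively on $\pi_*R^{hE}$. In particular $\cK^{\tau E}\neq0$ whenever $\cK\ne0$.
\end{construction}

\begin{lemma}[{cf.\ \cite[III.1.1]{NS}}]\label{lem:frob}
For every non-zero quotient $E'$ of $E$, the symmetric monoidal functor $\cK\to\cK^{\tau E}$ given by $X\mapsto X^{\otimes E'}$ is exact.
\end{lemma}
\begin{proof}
A cofibre sequence $X'\to X\to X''$ induces an equivariant filtration of $X^{\otimes E'}$ whose first piece is $X'^{\otimes E'}$ and whose last piece is $X''^{\otimes E'}$. The other pieces are induced from the stabilizers of non-empty proper subsets of $E'$, and these are proper subgroups.
\end{proof}

For $p=2$ and $E=(C_2)^r$ we obtain maps of 2-rings $\varphi_0,\dots,\varphi_r\colon\cK\to\cK^{\tau E}$. Here $\varphi_0(X)$ is $X$ with the trivial action, and for $i\geq1$ the object $\varphi_i(X)$ is $X\otimes X$, with $E$ acting through its $i$-th factor.

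\begin{definition}\label{def:stable}
An integral rigid 2-ring $\cK$ over $\F_2$ is \emph{Frobenius-stable} if
\[ \varphi_0(X)\otimes\varphi_1(X)\otimes\dots\otimes\varphi_r(X)\neq0\quad\text{in }\cK^{\tau (C_2)^r} \]
for all $X\ne0$ and all $r\ge1$. A prime ideal $\cP$ of a rigid 2-ring $\cK$ is Frobenius-stable if $\cK/\cP$ is.
\end{definition}

\begin{lemma}\label{lem:stable}
A rigid 2-ring $\cK$ over $\F_2$ is Frobenius-stable if it is simple, or if it has a conservative map to a simple one.
\end{lemma}
\begin{proof}
If $\cK$ is simple, choose any prime ideal of $\cK^{\tau E}\ne0$. The quotient by it is integral, and the maps $\varphi_i$ into this quotient are conservative. The second case follows by naturality of the $\varphi_i$.
\end{proof}

\section{Extended powers over $\F_2$}\label{sec:powers}

We now show that extended squares have the largest possible size, and draw consequences for free algebras. The following is in force for the whole section.

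\begin{setting}\label{set}
Let $\cK$ be an integral, Schur-finite rigid 2-ring over $\F_2$.
\end{setting}

\subsection{Sizes}

We first attach an abelian tensor category to $\cK$.

\begin{construction}\label{cons:omega}
The zero ideal of $\cK$ is prime, and every prime lifts to a homological prime \cite{Bal}. Its homological residue field \cite{BKS,Bal} is a small abelian symmetric monoidal category $\cA$, with right exact tensor product, together with a symmetric monoidal homological functor $H\colon\cK\to\cA$. It has the following properties:
\begin{itemize}
\item $H(X)=0$ only if $X=0$;
\item every object of $\cA$ is a quotient of some $H(X)$;
\item the only Serre $\otimes$-ideals of $\cA$ are $0$ and $\cA$.
\end{itemize}

Every proper subobject $I\subset\one$ in $\cA$ is a nilpotent ideal. Indeed, the objects killed by a power of $I$ form a Serre $\otimes$-ideal containing $\one/I\ne0$. The union $\m\subset\one$ of all such $I$, taken in $\Ind(\cA)$, is thus the unique maximal ideal. Nakayama's lemma holds for $N\in\cA$: if $N=\m N$, then $N=IN$ for a single $I$, and so $N=0$.

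The $\one/\m$-modules in $\Ind(\cA)$ form a Grothendieck tensor category with simple unit. Let $\cB$ be its full subcategory of dualizable objects, and define
\[ \omega\colon\cK\longrightarrow\cB,\qquad \omega X=H(X)/\m H(X). \]
This functor is additive and symmetric monoidal, but need not be homological. By Nakayama's lemma it kills no non-zero object, so $[X]=[\omega X]$. Objects of $\cB$ are compact. They are therefore quotients of objects $\omega X$, and in particular Schur-finite.
\end{construction}

The next lemma is a form of Cramer's rule. It verifies a local splitting condition of the kind used to construct abelian envelopes in \cite{CEOP}.

\begin{lemma}\label{lem:cramer}
Let $f\colon A\to B$ be a map in a non-zero rigid $\F_2$-linear symmetric monoidal category, with $A$ Schur-finite. Then there are a non-zero map $\xi\colon W\to\one$ and a map $g\colon W\otimes B\to A$ such that
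\[ \xi\otimes f=f\circ g\circ(W\otimes f). \]
\end{lemma}
\begin{proof}
Choose $n\geq1$ minimal such that $a\circ f^{\otimes n}=0$ for some $0\ne a\in\F_2[\Sigma_n]$. After translating $a$, we can write $a=a_0+\sum_{i<n}(i\ n)a_i$ with all $a_i\in\F_2[\Sigma_{n-1}]$ and $a_0\ne0$. By minimality $h=a_0f^{\otimes(n-1)}$ is non-zero, and
\[ h\otimes f=\sum_{i<n}(i\ n)\circ(a_if^{\otimes(n-1)}\otimes f). \]
In the $i$-th summand, the last input passes through one copy of $f$ and the last output comes from a different copy. The sum therefore has the form $(\id\otimes f)\circ g'\circ(\id\otimes f)$ for a map $g'\colon A^{\otimes(n-1)}\otimes B\to B^{\otimes(n-1)}\otimes A$. Let $\xi$ and $g$ be the mates of $h$ and $g'$.
\end{proof}

\begin{proposition}\label{prop:abelian}
The category $\cB$ is closed under kernels and cokernels. It is thus an integral abelian category with exact tensor product.
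\end{proposition}
\begin{proof}
Let $f\colon A\to B$ be a map in $\cB$, and choose $\xi$ and $g$ as in Lemma~\ref{lem:cramer}. Since the unit is simple, $\xi$ is an epimorphism. Let $N$ be any $\one/\m$-module.

The map $fg\colon W\otimes B\to\im f$ restricts to $\xi\otimes\id$ on $W\otimes\im f$. As $W$ is flat, the kernel of $\im f\otimes N\to B\otimes N$ is killed by $\xi$, and hence is zero. The same argument, applied to $\xi\otimes A-g\circ(W\otimes f)\colon W\otimes A\to\ker f$, shows that $\ker f\otimes N\to A\otimes N$ is injective. Together these give $\ker(f\otimes N)=\ker f\otimes N$.

Applying this to $f^\vee$, we find $\underline{\mathrm{Hom}}(\coker f,N)=\underline{\mathrm{Hom}}(\coker f,\one)\otimes N$ for all $N$. So cokernels are dualizable, and kernels are duals of cokernels. Finally, for $Y\neq0$ the evaluation $Y^\vee\otimes Y\to\one$ is an epimorphism, so $\cB$ is integral.
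\end{proof}

\begin{definition}
By Lemma~\ref{lem:types}, the types of objects of $\cB$ form a commutative semiring. The \emph{size} $|Y|$ of $Y\in\cB$ is the image of $[Y]$ in the associated ring of formal differences. We declare $|Y|\le|Y'|$ if $[Y\oplus C]\subseteq[Y'\oplus C]$ for some $C\in\cB$. This extends to a translation invariant preorder, which is preserved by multiplication with sizes. We write an equality when both inequalities hold. For $X\in\cK$ we put $|X|=|\omega X|$.
\end{definition}

\begin{lemma}\label{lem:size}
Size is additive on short exact sequences in $\cB$, and $|\Sigma X|=|X|$ for $X\in\cK$. If $Y\ne0$, then $|Y|\not\le0$.
\end{lemma}
\begin{proof}
Since $\otimes$ is exact on $\cB$, a filtered object has the same type as its associated graded. In characteristic $2$ the group $\Sigma_n$ acts trivially on $(\Sigma\one)^{\otimes n}$, so suspension does not change types. If $|Y|\le0$ with $Y\ne0$, then $1\le|Y^\vee||Y|\le0$. This means $[\one\oplus C]\subseteq[C]$ for some $C$. Iterating gives $[\one^{\oplus r}]\subseteq[C]$ for all $r$, which by Lemma~\ref{lem:types} contradicts the Schur-finiteness of $C$.
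\end{proof}

A finite filtration on $X\in\cK$ gives a chain complex $C_\bullet(X)$ in the homotopy category, with $C_j(X)=\Sigma^{-j}\gr_jX$.

\begin{proposition}\label{prop:upper}
For a finitely filtered object $X\in\cK$ we have $[X]\subseteq\big[\bigoplus_jH_j(\omega C_\bullet(X))\big]$.
\end{proposition}
\begin{proof}
Suppose that $S_\eps$ annihilates the homology of $\omega C_\bullet(X)$. The functor $C_\bullet$ is additive and symmetric monoidal, so the filtered object $S_\eps(X)$ has complex $S_\eps(C_\bullet(X))$. By the K\"unneth formula in $\cB$, this complex becomes exact after applying $\omega$.

A bounded complex of flat objects of $\cA$ that is exact modulo $\m$ is exact. Indeed, its last differential is surjective by Nakayama's lemma. The kernel of that differential is again flat and commutes with reduction modulo $\m$, so we may induct. The spectral sequence computing $H(S_\eps X)$ therefore vanishes on its second page, and $S_\eps(X)=0$.
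\end{proof}

In particular, every map $f\colon A\to B$ in $\cK$ satisfies
\begin{equation}\label{eq:cone}
|\cof f|\le|\ker\omega f|+|\coker\omega f|\le|A|+|B|,
\end{equation}
and $f$ is invertible as soon as $\omega f$ is.

\subsection{The size of an extended square}

For $m\ge1$ and $Z\in\cK$, let $C_2$ act antipodally on $S^{m-1}$ and put
\[ D^mZ=(S^{m-1}_+\otimes Z\otimes Z)_{hC_2}. \]
The cell filtration of $D^mZ$ has as its complex $m$ copies of $Z\otimes Z$, with differentials $1+\sigma$, where $\sigma$ is the symmetry. We write $\alpha\colon Z\otimes Z\to D^mZ$ for the inclusion of the bottom cell. For $Y\in\cB$, let $\Fr(Y)=\ker(1+\sigma)/\im(1+\sigma)$, a subquotient of $Y\otimes Y$.

\begin{lemma}\label{lem:upper}
We have $|\Fr(Y)|\le|Y|$ for all $Y\in\cB$. If $X\in\cK$ has a filtration whose complex consists of $m$ copies of $Z\otimes Z$ with differentials $1+\sigma$, then
\[ |X|\le|Z|^2+(m-1)|\Fr(\omega Z)|. \]
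\end{lemma}
\begin{proof}
The functor $\Fr$ is additive, because $f\otimes g+g\otimes f$ maps $\ker(1+\sigma)$ into $\im(1+\sigma)$. The object $\Fr(Y)$ is the image of the map from the invariants of $Y\otimes Y$ to its coinvariants. It follows that $\Fr(Y)^{\otimes n}$ is a $\Sigma_n$-equivariant subquotient of $\Fr(Y^{\otimes n})$. By additivity, an idempotent $\eps$ acts on the latter by $\Fr(\eps)$. Hence $S_\eps(Y)=0$ implies $S_\eps(\Fr Y)=0$.

For the second claim we may assume $m\ge2$. The homology of the complex consists of $\coker(1+\sigma)$, of $\ker(1+\sigma)$ and of $m-2$ copies of $\Fr(\omega Z)$. The first two have total size $|Z|^2+|\Fr(\omega Z)|$, so the claim follows from Proposition~\ref{prop:upper}.
\end{proof}

\begin{theorem}\label{thm:smith}
In Setting~\ref{set}, suppose that $\cK$ is Frobenius-stable. Then for all $Z\in\cK$ and $m\ge1$ we have
\[ |D^mZ|=|Z|^2+(m-1)|Z|\qquad\text{and}\qquad|\Fr(\omega Z)|=|Z|. \]
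\end{theorem}
\begin{proof}
By Lemma~\ref{lem:upper} it suffices to prove $|D^mZ|\ge|Z|^2+(m-1)|Z|$ for $m\ge2$. Put $r=m-1$ and $E=(C_2)^r$. For $X\ne0$, the objects $\varphi_0(X)\otimes\dots\otimes\varphi_r(X)$ of $\cK^{\tau E}$ are non-zero, and they are closed under tensor products. So there is a prime ideal containing none of them. The quotient $\cK'$ by this prime is integral, and each $\varphi_i\colon\cK\to\cK'$ is conservative and thus preserves types.

Let $E$ act on $S^{m-1}\subset\mathbb R^m$ by changing the signs of the last $r$ coordinates. This lifts $D^mZ$ to an object $\mathbf D\in\Fun(BE,\cK)$. View $S^{m-1}$ as the boundary of the cross-polytope. Its faces are indexed by a non-empty set $I$ of coordinates together with a choice of signs. Modulo the antipodal map, the faces with given $I$ form a single $E$-orbit with $2^{|I|-1}$ elements. Faces of positive dimension therefore contribute objects induced from proper subgroups, and in $\cK'$ only the vertices remain:
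\[ \mathbf D\simeq\varphi_0(Z\otimes Z)\oplus\varphi_1(Z)\oplus\dots\oplus\varphi_r(Z). \]
By Lemma~\ref{lem:types}, the right hand side has the type of $(Z\otimes Z)\oplus Z^{\oplus r}$. If $S_\eps(D^mZ)=0$, then $S_\eps(\mathbf D)=0$ in $\Fun(BE,\cK)$ and hence in $\cK'$. Thus $[(Z\otimes Z)\oplus Z^{\oplus r}]\subseteq[D^mZ]$.
\end{proof}

\subsection{Non-nilpotent classes in free algebras}

We say that a map $f\colon A\to B$ \emph{contains} an object $Z$ if $\id_Z=bfa$ for some maps $a$ and $b$.

\begin{construction}
View $f$ as a class in $\pi_0(A^\vee\otimes B)$, and hence in $\pi_0\Sym(A^\vee\oplus B)$. We put
\[ R_f=\Sym(A^\vee\oplus B)[f^{-1}]. \]
This is a compact commutative algebra, and its formation commutes with maps of 2-rings. It is non-zero if and only if the class $f$ is not nilpotent. A commutative algebra $R$ receives a map from $R_f$ if and only if $f\otimes R$ contains the unit.

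We also write $f^{[m]}\in\pi_0(D^m(A^\vee)\otimes D^mB)$ for the image of $f\otimes f$ under $\alpha\otimes\alpha$. As a map, it is the composite
\[ f^{[m]}\colon D^m(A^\vee)^\vee\xrightarrow{\alpha^\vee}A\otimes A\xrightarrow{f\otimes f}B\otimes B\xrightarrow{\alpha}D^mB. \]
\end{construction}

\begin{proposition}\label{prop:sylow}
Suppose that for every $m\geq2$, all the iterates $f,\ f^{[m]},\ (f^{[m]})^{[m]},\dots$ are non-zero. Then $R_f\ne0$.
\end{proposition}
\begin{proof}
Let $N=2^j$ and let $P\subset\Sigma_N$ be the $j$-fold wreath product of $C_2$. This is a Sylow $2$-subgroup, and it is its own normalizer. Put $U=(A^\vee)^{\otimes N}$ and $V=B^{\otimes N}$. For $k\in\Sigma_N$, let
\[ c(k)\in\pi_0(U_{hP}\otimes V_{hP}) \]
be the image of $(1\otimes k)f^{\otimes N}$. The class $c(1)$ is the colimit over $m$ of the $j$-th iterates. Since the unit is compact, $c(1)\neq0$.

The class $f^{\otimes N}$ is invariant under the diagonal action of $\Sigma_N$, so $c(k)$ depends only on the double coset $PkP$. The transfer in both variables sends $f^N\in\pi_0(U_{h\Sigma_N}\otimes V_{h\Sigma_N})$ to
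\[ \sum_{g,h\in P\backslash\Sigma_N}c(hg^{-1})=[\Sigma_N:P]\sum_{PkP}[P:P\cap k^{-1}Pk]\;c(k). \]
The first index is odd, and the second is even unless $k\in P$. The sum is therefore $c(1)$, and $f^N\ne0$.
\end{proof}

\begin{definition}
A map $g\colon A\to B$ in $\cK$ is \emph{strong} if $|A|+|\cof g|\le|B|$.
\end{definition}

By \eqref{eq:cone}, the map $g$ is strong whenever $\omega g$ is a monomorphism. In particular, $\iota\colon\one\to W$ is strong if $\omega\iota\ne0$. A strong map out of $\one$ is non-zero, by Lemma~\ref{lem:size}.

\begin{proposition}\label{prop:strong}
If $\cK$ is Frobenius-stable and $\iota\colon\one\to W$ is strong, then $R_\iota\ne0$.
\end{proposition}
\begin{proof}
We claim that $\iota_1=\alpha\circ(\iota\otimes\iota)\colon\one\to D^mW$ is again strong. Put $C=\cof\iota$. The cofibre of $\iota_1$ has a filtration with three pieces: the cofibre of $\one\to D^m\one$, which has $m-1$ cells, the object $S^{m-1}_+\otimes C$, and $D^mC$. By \eqref{eq:cone} and Theorem~\ref{thm:smith},
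\begin{align*}
1+|\cof\iota_1|&\le m+2|C|+|C|^2+(m-1)|C|\\
&=(1+|C|)^2+(m-1)(1+|C|)\\
&\le|W|^2+(m-1)|W|=|D^mW|.
\end{align*}
Iterating, we obtain strong, and hence non-zero, maps $\iota_j\colon\one\to(D^m)^jW$. The collapse map $(D^m)^j\one\to\one$ sends the $j$-th iterate of Proposition~\ref{prop:sylow} to $\iota_j$, so that proposition applies.
\end{proof}

\section{Fibre functors in positive characteristic}\label{sec:fibre}

For $p=2$, we enlarge a 2-ring until all the algebras $R_f$ have points, and show that the result is the module category of a field. For odd $p$, we give an obstruction to being a perfect module and realize it.

\subsection{Fibre functors over $\F_2$}\label{ssec:even}

\begin{definition}
A Schur-finite rigid 2-ring over $\F_2$ is \emph{closed} if it is simple and every map $f$ with $R_f\ne0$ contains the unit.
\end{definition}

\begin{lemma}\label{lem:closure}
Every non-zero Schur-finite rigid 2-ring $\cK$ over $\F_2$ maps to a closed one.
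\end{lemma}
\begin{proof}
After dividing by a maximal ideal we may assume that $\cK$ is simple. If $R_f\ne0$, then the compact $R_f$-modules form a non-zero rigid 2-ring in which $f$ contains the unit. It is Schur-finite by Lemma~\ref{lem:schur}, and we again divide by a maximal ideal.

Well-order the maps of $\cK$ and perform this step for each of them in turn, skipping those for which $R_f$ has become zero. At limit stages take colimits, which preserve being simple and Schur-finite. This produces $\cK\to\cK^+$. The colimit of $\cK\to\cK^+\to\cK^{++}\to\cdots$ is closed.
\end{proof}

A closed 2-ring is Frobenius-stable by Lemma~\ref{lem:stable}, so all of Section~\ref{sec:powers} applies to it.

\begin{lemma}\label{lem:split}
Let $\cK$ be closed.
\begin{enumerate}
\item Every strong map is a split monomorphism. Equivalently, a map $\delta\colon F\to A$ with $|F|+|A|\le|\cof\delta|$ is zero.
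\item Every map is isomorphic to $\id_Z\oplus f'$ for some object $Z$ and some map $f'$ with $\omega f'=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For maps out of $\one$ this is Proposition~\ref{prop:strong}. In general, let $A\to B$ be strong with fibre $\delta\colon F\to A$, and assume $A\neq0$. Let $W$ be the cofibre of the mate $A^\vee\otimes F\to\one$ of $\delta$, and let $N$ be the fibre of the evaluation $A^\vee\otimes A\to\one$. The octahedral axiom gives a cofibre sequence $N\to A^\vee\otimes B\to W$. Since $\omega$ sends the evaluation to an epimorphism, \eqref{eq:cone} gives $|N|+1\le|A^\vee\otimes A|$. Hence
\[ |A^\vee\otimes A|+|A^\vee\otimes F|\le|A^\vee\otimes B|\le|N|+|W|\le|A^\vee\otimes A|-1+|W|. \]
So $\one\to W$ is strong. It therefore splits, and $\delta=0$.

(2) First note that $H$ is faithful. If $H(\delta)=0$ for $\delta\colon F\to A$, then $H(A)\to H(\cof\delta)$ is injective with flat cokernel. It stays injective modulo $\m$, so $A\to\cof\delta$ is strong and $\delta=0$ by (1).

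Given $f\colon A\to B$, apply Lemma~\ref{lem:cramer} in the homotopy category of $\cK$ modulo the maps killed by $\omega$. The resulting $\xi$ has $\omega\xi\ne0$, so $\xi^\vee$ is strong and $\xi$ has a section. We obtain $g\colon B\to A$ with $\omega(fgf)=\omega f$. Put $x=gf$. Then $H(x^2-x)$ maps $H(A)$ into $IH(A)$ for a nilpotent ideal $I$. By faithfulness $x^2-x$ is nilpotent, so $x^{2^k}$ is idempotent for large $k$. Let $Z\subset A$ be its image.

The composite $Z\to A\xrightarrow{gf}A\to Z$ is sent to the identity by $\omega$, so it is invertible. Thus $f\cong\id_Z\oplus f'$. Finally $\omega f'=0$, because $\omega f=\omega f\circ\omega(x^{2^k})$.
\end{proof}

\begin{proposition}\label{prop:summand}
If $\cK$ is closed, then every non-zero object has $\one$ as a direct summand.
\end{proposition}
\begin{proof}
Let $m\geq2$. We show that if $f$ contains a non-zero object, then so does $f^{[m]}$. Granting this, Proposition~\ref{prop:sylow} gives $R_{\id_X}\ne0$ for all $X\ne0$, and so $\id_X$ contains the unit. By naturality of $\alpha$ it is enough to treat $f=\id_Z$ with $Z\ne0$.

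By Lemma~\ref{lem:split}(2), the endomorphism $d=1+\sigma$ of $Z\otimes Z$ is isomorphic to $\id_I\oplus d'$ with $\omega d'=0$. The source and target of $d'$ have sizes $|\ker\omega d|$ and $|\coker\omega d|$. By Theorem~\ref{thm:smith} these add up to
\[ |Z|^2+|\Fr(\omega Z)|=|D^2Z|=|\cof d'|. \]
So $d'=0$ by Lemma~\ref{lem:split}(1). Since $d^2=0$, we obtain a decomposition
\[ Z\otimes Z=I_1\oplus Z'\oplus I_2 \]
in which $d$ vanishes on $I_1\oplus Z'$ and maps $I_2$ isomorphically to $I_1$. Here $\omega Z'=\Fr(\omega Z)$. Thus $|Z'|=|Z|$, and $Z'\ne0$ by Lemma~\ref{lem:size}.

The map $\alpha\colon Z\otimes Z\to D^mZ$ satisfies $\alpha d=0$, so it factors through a map $\bar\alpha$ on $\coker d=Z'\oplus I_2$. Then $\cof\alpha\simeq\Sigma I_1\oplus\cof\bar\alpha$. Applying Lemma~\ref{lem:upper} to $\cof\alpha$, which has $m-1$ cells of the form $Z\otimes Z$, we get
\[ |Z'\oplus I_2|+|\cof\bar\alpha|=|Z'|+|\cof\alpha|\le|Z|^2+(m-1)|Z|=|D^mZ|. \]
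So $\bar\alpha$ is strong, and hence a split monomorphism. The same argument for $Z^\vee$ shows that $\alpha^\vee\colon D^m(Z^\vee)^\vee\to Z\otimes Z$ factors through a split epimorphism onto $\ker d=I_1\oplus Z'$. The map $\ker d\to\coker d$ contains $Z'$, and therefore so does $\id_Z^{[m]}=\alpha\circ\alpha^\vee$.
\end{proof}

\begin{corollary}\label{cor:closed}
If $\cK$ is closed, then $\cK\simeq\Perf(T)$, where $\pi_*T$ is a $1$-periodic graded field.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:types}, a Schur-finite object cannot have $\one^{\oplus r}$ as a summand for every $r$. So Proposition~\ref{prop:summand} shows that every object is a finite sum of copies of $\one$. In particular $\cK\simeq\Perf(T)$ for $T=\End(\one)$. Comparing sizes gives $\Sigma\one\simeq\one$.

For $v\in\pi_0T$ we have $\cof v\simeq\one^{\oplus r}$, with $r\le2$ by \eqref{eq:cone}. By additivity of traces \cite{May} the object $\cof v$ has dimension $0\in\pi_0T$, so $r$ is even. If $r=0$, then $v$ is a unit. If $r=2$, then $v=0$ by Lemma~\ref{lem:split}(1).
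\end{proof}

We can now prove the first main theorem.

\begin{theorem}\label{thm:even}
Let $\cK$ be a Schur-finite rigid 2-ring over $\F_2$. A prime ideal $\cP\subset\cK$ is the kernel of a map $\cK\to\Perf(T)$, with $\pi_*T$ a $1$-periodic graded field, if and only if it is Frobenius-stable. Every maximal ideal is Frobenius-stable, so such a map exists whenever $\cK\neq0$.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:stable} gives the necessity of the condition, as $\Perf(T)$ is simple. It also gives the claim about maximal ideals.

For sufficiency, replace $\cK$ by $\cK/\cP$. For $X\ne0$ the coevaluation $\one\to X^\vee\otimes X$ is strong, so the algebra $R_X$ attached to it is non-zero by Proposition~\ref{prop:strong}. A retraction of the coevaluation of $X_1\otimes\dots\otimes X_n$ yields one for each $X_i$. Hence there is an algebra map
\[ R_{X_1}\otimes\dots\otimes R_{X_n}\longrightarrow R_{X_1\otimes\dots\otimes X_n}. \]
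The tensor product $R$ of the $R_X$ over all isomorphism classes of non-zero objects is therefore non-zero.

By Lemma~\ref{lem:closure} and Corollary~\ref{cor:closed}, the compact $R$-modules map to some $\Perf(T)$ with $T$ as required. If $X\ne0$, then the image of $X^\vee\otimes X$ in $\Perf(T)$ has the unit as a retract. So the composite $\cK\to\Perf(T)$ is conservative.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:intro}]
(1) If $F$ is a fibre functor, then $\cK/\ker F$ is Schur-finite by Lemma~\ref{lem:schur}. The converse follows from Theorem~\ref{thm:even}.

(2) Suppose that $X$ generates a proper ideal. The $\E_\infty$-cofibre of the evaluation $X^\vee\otimes X\to\one$ is a compact algebra. It is non-zero, because it maps to the localization of $\one$ away from $X$. It thus maps to $\one$, which forces $X=0$. So $\cK$ is simple. Since the algebras $R_f$ are compact, $\cK$ is closed, and Corollary~\ref{cor:closed} applies.

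(3) By \cite{MNN}, a non-zero $\E_\infty$-ring has non-zero integral homology. So one of $\cK\otimes\mathbb Q$ and $\cK\otimes\F_2$ is non-zero. Both are Schur-finite, by the argument of Lemma~\ref{lem:schur}. In the second case we apply Theorem~\ref{thm:even}. In the first we apply the main theorem of \cite{Hys}, by which a non-zero Schur-finite rational rigid 2-ring maps to the perfect modules over an even $2$-periodic field.
\end{proof}

\subsection{An invertible object without fibre functor for $p>2$}

From now on $p$ is odd. Let $L$ be an invertible object of a rigid 2-ring $\cK$ over $\F_p$, and let $E\ne0$ be a finite elementary abelian $p$-group. As $E$ is abelian, each $g\in E$ defines an automorphism of the identity functor of $\Fun(BE,\cK)$. On the invertible object $L^{\otimes E}$ it is multiplication by a unit
\[ c_L(g)\in\pi_0\End(\one)^{hE}, \]
which is natural in the pair $(\cK,L)$. Our obstruction is a version of the fact that $g-1$ is a ghost map in modular representation theory \cite{CCM}.

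\begin{lemma}\label{lem:unipotent}
Let $L\in\Perf(A)$ be invertible and a retract of a module with $\ell$ cells. Then $\prod_{j=1}^\ell(c_L(g_j)-1)=0$ for every $E$ and all $g_1,\dots,g_\ell\in E$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:frob}, the object $L^{\otimes E}$ of $\Perf(A)^{\tau E}$ is a retract of an object with a filtration of length $\ell$ whose pieces are shifts of the unit. The natural transformation $g_j-1$ vanishes on these pieces, so it lowers the filtration. The product therefore vanishes after inverting $e$. By Construction~\ref{cons:tate} it is already zero in $\pi_0A^{hE}$.
\end{proof}

Let $\Lambda=\F_p[u]$, with $u$ in degree $2$, be the $\E_\infty$-algebra obtained from the strict Picard element $\Sigma^2\F_p$, see \cite[\S2.2]{Rie}. A \emph{line bundle} on a space $Y$ is a local system $\cL$ of $\Lambda$-modules classified by a map $Y\to\tau_{\ge3}B\mathrm{GL}_1\Lambda$. We say that $\cL$ has \emph{leading term} $u^j\kappa$ if this map lifts to $\tau_{\ge2j+1}B\mathrm{GL}_1\Lambda$ and the bottom cohomology class pulls back to $\kappa\in H^{2j+1}(Y)$.

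Equivalently, the generator of $\cL/u=\F_p$ lifts to a section of $\cL/u^j$, and $\kappa$ is the image of that section under the boundary map $\cL/u^j\to\Sigma^{2j+1}\F_p$. The choice of section does not matter, since two choices differ by a unit congruent to $1$ modulo $u$. Leading terms of the same order add under tensor product. We suppress universal non-zero constants in $\F_p$, which play no role.

\begin{lemma}\label{lem:exist}
Let $G=(\Z/p)^3$, and let $s_1,s_2,s_3$ be the standard basis of $H^1(G)$. There is a line bundle on $BG$ with leading term $u\,s_1s_2s_3$.
\end{lemma}
\begin{proof}
It suffices to construct a suitable map of $\E_1$-algebras $\F_p[G]\to\Lambda$. Grade $\F_p[G]=\F_p[x_1,x_2,x_3]/(x_i^p)$ by $\Z^3$. Then $H^*(G)$ has exterior generators $s_i$ whose weights are the standard basis vectors, and polynomial generators in degree $2$ with $p$ times these weights. The $\E_1$-algebra $\Lambda$ is free on $u$, and we give $u$ the weight $(1,1,1)$.

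We lift the augmentation through the graded square-zero extensions $\Lambda/u^{j+1}\to\Lambda/u^j$, see \cite[\S7.4.1]{HA}. For $j=1$ the lifts are classified by the part of $H^3(G)$ of weight $(1,1,1)$, and we choose $s_1s_2s_3$. For $j\geq2$ the obstruction lies in the part of $H^{2j+2}(G)$ of weight $(j,j,j)$. A monomial of this weight involves either all of the $s_i$ or none of them. In the first case its degree is odd, and in the second it is $6j/p\le2j$. So all obstructions vanish.
\end{proof}

Now let $G$ be any finite elementary abelian $p$-group, and let $E$ have order $q=p^r$. Applied to $\Fun(BG,\Perf(\F_p))$, Lemma~\ref{lem:frob} gives an exact functor $N(X)=X^{\otimes E}$ and hence a ring homomorphism
\[ \varphi\colon H^*(G)\longrightarrow H^*(G\times E)[e^{-1}]. \]
This is the total Steenrod operation, normalized to preserve degrees.

\begin{lemma}\label{lem:norm}
If a line bundle $\cL$ on $BG$ has leading term $u\kappa$, then the line bundle $\cM=\cL^{\otimes E}$ on $BG\times BE$ has leading term $u^q\,e\,\varphi(\kappa)$.
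\end{lemma}
\begin{proof}
Reduce $\cL$ and $\cM$ modulo $u^{q+1}$, so that they are perfect over $\F_p$. There is a natural map $N(\cL)\to\cM$ from the tensor power over $\F_p$ to the tensor power over $\Lambda/u^{q+1}$. For connectivity reasons it carries $N(u\cL)$ to $u^q\cM=\Sigma^{2q}\F_p$, through the projection to $N(\Sigma^2\F_p)\simeq\Sigma^{2q}\F_p$.

After inverting $e$, the functor $N$ is exact, and we obtain a map of cofibre sequences
\[
\begin{array}{ccccc}
N(u\cL)&\longrightarrow&N(\cL)&\longrightarrow&N(\F_p)=\F_p\\
\downarrow&&\downarrow&&\downarrow\\
\Sigma^{2q}\F_p&\longrightarrow&\cM&\longrightarrow&\cM/u^q .
\end{array}
\]
The right hand map is a section of $\cM/u^q$ lifting the generator of $\cM/u$. Its boundary is the image of $\kappa\colon\F_p\to\Sigma(\Sigma^2\F_p)$ under $N$. The two identifications of $N(\Sigma^2\F_p)$, with $\Sigma^{2q}\F_p$ and with $\Sigma^2\F_p$, differ by the Euler class $e$ of the reduced complex regular representation. So this boundary is $e\,\varphi(\kappa)$.

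Thus the successive obstructions to trivializing $\cM$, after inverting $e$, vanish for $j<q$ and equal $e\,\varphi(\kappa)$ for $j=q$. Since $e$ is not a zero divisor in $H^*(G\times E)$, the same holds before inverting it.
\end{proof}

Write $\sigma_1,\dots,\sigma_r$ for a basis of $H^1(E)$ and $t_j=\beta\sigma_j$ for the Bocksteins. We need a weak form of M\`ui's formula \cite{Mui}.

\begin{lemma}\label{lem:mui}
There are linearly independent polynomials $\lambda_1,\dots,\lambda_r\in\F_p(t_1,\dots,t_r)[x]$ without constant term such that, for all $G$ and all $s\in H^1(G)$,
\[ \varphi(s)=s-\sum_j\sigma_j\lambda_j(\beta s). \]
\end{lemma}
\begin{proof}
For $E=\Z/p$, with generators $\sigma$ and $t$, the total Steenrod operation is given by $s\mapsto s-\sigma b/t$ and $b\mapsto b-b^p/t^{p-1}$, where $b=\beta s$. The operation for $E\times\Z/p$ is the composite of those for $E$ and for $\Z/p$. So it has the stated form, with polynomials
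\[ \lambda_j'(x)=\tilde\lambda_j(x-x^p/t^{p-1})\quad(j\le r),\qquad\lambda'_{r+1}(x)=\Big(x-\sum_{j\le r}t_j\lambda_j'(x)\Big)/t . \]
Here $\tilde\lambda_j$ is obtained from $\lambda_j$ by applying the field embedding $t_i\mapsto t_i-t_i^p/t^{p-1}$ to the coefficients. The first $r$ polynomials are independent by induction, and they vanish at $x=t$. The last one takes the value $1$ there.
\end{proof}

Put $G_\ell=(\Z/p)^{3\ell}$, with standard classes $s_i\in H^1(G_\ell)$ and $b_i=\beta s_i$. Let $L_\ell$ be the external tensor product of $\ell$ copies of the line bundle of Lemma~\ref{lem:exist}. It is an invertible object of $\Fun(BG_\ell,\Perf(\Lambda))$ with leading term $u\sum_{i=1}^\ell s_{3i-2}s_{3i-1}s_{3i}$.

\begin{proposition}\label{prop:product}
Let $E$ have rank $3\ell$. There are $g_1,\dots,g_\ell\in E$ such that
\[ \prod_{j=1}^\ell(c_{L_\ell}(g_j)-1)\ \in\ \pi_0\Lambda^{h(G_\ell\times E)}\subset H^*(G_\ell\times E)[[u]] \]
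is non-zero modulo the ideal $(s_1,\dots,s_{3\ell})$.
\end{proposition}
\begin{proof}
Let $u^q\kappa$ be the leading term of $L_\ell^{\otimes E}$. An element $g\in E$ gives an action map $S^1\times BE\to BE$, and $c_{L_\ell}(g)$ is the monodromy of $L_\ell^{\otimes E}$ along the circle. Pulling back the classifying map along the action, we find
\[ c_{L_\ell}(g)=1+u^q\,\partial_g\kappa+O(u^{q+1}), \]
where $\partial_g$ is the slant product with the class of the circle. This is the derivation that sends $\sigma_j$ to $\sigma_j(g)$ and kills all $s_i$, $b_i$ and $t_j$. It therefore suffices to arrange that $\prod_j\partial_{g_j}\kappa\ne0$ modulo the $s_i$.

We compute in the exterior algebra on the $\sigma_j$ over the field $F=\F_p(b_1,\dots,b_{3\ell},t_1,\dots,t_{3\ell})$. By Lemma~\ref{lem:mui}, the class $\varphi(s_i)$ becomes the linear form $a_i=-\sum_j\sigma_j\lambda_j(b_i)$. The $\lambda_j$ are linearly independent and the $b_i$ are independent variables, so the matrix $(\lambda_j(b_i))$ is invertible. Thus the $a_i$ are a basis of the space of linear forms. By Lemma~\ref{lem:norm}, the class $\kappa$ becomes
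\[ e\sum_{i=1}^\ell a_{3i-2}\,a_{3i-1}\,a_{3i}. \]

The expression $\prod_j\partial_{v_j}\kappa$ extends to an $F$-multilinear function of $v_1,\dots,v_\ell\in E\otimes F$. If $v_j$ is the dual basis vector of $a_{3j-2}$, it takes the value $e^\ell\prod_ja_{3j-1}a_{3j}\ne0$. So it is non-zero on some tuple of elements of $E$.
\end{proof}

\begin{construction}\label{cons:example}
Let $G=\bigcup_\ell G_\ell$. The restriction of $L_{\ell+1}$ to $BG_\ell$ is $L_\ell$, so these line bundles assemble to an invertible object $L\in\Fun(BG,\Perf(\Lambda))$. Let $\cK_0$ be the thick subcategory generated by the $L^{\otimes j}$ for $j\in\Z$.

Let $S$ be the set of homogeneous classes in $\pi_*\Lambda^{hG}$ whose restriction to some $G_\ell$ is non-zero modulo the $s_i$. The rings $\F_p[b_1,\dots,b_{3\ell}][[u]]$ are domains, so $S$ is multiplicatively closed. It consists of classes of even degree and does not contain $0$. We put
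\[ \cK=\cK_0[S^{-1}]. \]
\end{construction}

\begin{theorem}\label{thm:odd}
The rigid 2-ring $\cK$ of Construction~\ref{cons:example} is non-zero, Schur-finite and generated by the invertible object $L$. It admits no map to $\Perf(A)$ for any non-zero $\E_\infty$-ring $A$.
\end{theorem}
\begin{proof}
The unit of $\cK$ has endomorphism ring $\Lambda^{hG}[S^{-1}]\ne0$. The symmetry of $L\otimes L$ is a square root of $1$ that is congruent to $1$ modulo $u$, so it equals $1$. It follows that a finite sum of objects $\Sigma^{n_i}L^{\otimes j_i}$ is annihilated by every Schur functor that annihilates $\bigoplus_i\Sigma^{n_i}\F_p$. As in Lemma~\ref{lem:schur}, we conclude that $\cK$ is Schur-finite.

Suppose we are given a map $\cK\to\Perf(A)$. It makes $A$ an algebra over $\Lambda^{hG}[S^{-1}]$, and in particular over $\F_p$. The image of $L$ is a retract of a module with $\ell$ cells, for some $\ell\geq1$. Choose $E$ and $g_1,\dots,g_\ell$ as in Proposition~\ref{prop:product}. Then
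\[ \prod_{j=1}^\ell(c_L(g_j)-1)\in\pi_0(\Lambda^{hG})^{hE} \]
has a coefficient that lies in $S$, and this coefficient maps to a unit of $\pi_*A$. By Lemma~\ref{lem:unipotent} it also maps to zero. Hence $A=0$.
\end{proof}

\end{document}
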